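# Benjamin–Ono solitons in a slowly varying potential: a short proof from Cauchy's functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zhang's theorem on the motion of a Benjamin–Ono soliton in a potential $W(hx)$. The same proof gives the strengthening due to Holmer and Zhang. The main observation is that the energy in excess of the soliton energy is exactly the squared $L^2$ defect of $f=\hat u/4\pi$ in the equation $f(\xi+\zeta)=f(\xi)f(\zeta)$, up to a constant factor. The potential acts linearly on this defect. No modulation theory, spectral theory or virial estimate is needed. We also correct the initial value of the reference trajectory in the earlier statements, and show that the correction is necessary.

## 1. Introduction

Fix a real $W\in C_c^\infty(\mathbb R)$ and put $V(x)=W(hx)$, where $0<h\ll1$. Let $D=-H\partial_x$ be the Fourier multiplier $|\xi|$. We study real solutions of
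$$u_t=\partial_x\big(Du+Vu-\tfrac12u^2\big).\tag{1}$$
The soliton profiles are $Q_{a,c}(x)=cQ(c(x-a))$, where $Q(x)=4/(1+x^2)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and pairing of $L^2(\mathbb R)$. Unless stated otherwise, implicit constants depend only on $W$.

Let $(\bar a_\gamma,\bar c_\gamma)$ and $(\tilde a_\gamma,\tilde c_\gamma)$ be the solutions with initial value $(0,\gamma)$ of, respectively,
$$\dot a=c-V(a),\qquad \dot c=cV'(a),\tag{2}$$
$$\dot a=c-V(a)+\frac{V''(a)}{2c^2},\qquad \dot c=cV'(a)+\frac{V'''(a)}{2c}.\tag{3}$$
In the variables $(ha,c)$ and $s=ht$, system (2) does not depend on $h$. Let $S_0\in(0,\infty]$ be the first $s$ at which $\bar c_1$ reaches $\frac12$ or $2$. Given $\mu>0$, set
$$T_0=h^{-1}\min\big(\tfrac14\mu^{-1}\ln h^{-1},\,S_0\big).$$
Thus $e^{\mu ht}\le h^{-1/4}$ on $[0,T_0]$.

### Previous results

Let $u_0\in H^1$ satisfy $\|u_0-Q\|_{H^{1/2}}\le h^{3/2}$. Zhang [Z, Theorem 1.1] states that, for suitable $\kappa,\mu$ and small $h$, there is a trajectory $(a,c)$ on $[0,T_0]$ with
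$$\|u(t)-Q_{a(t),c(t)}\|_{H^{1/2}}\le\kappa h^{3/2}e^{\mu ht},\tag{4}$$
$$|a-\bar a_\gamma|\lesssim he^{2\mu ht},\qquad |c-\bar c_\gamma|\lesssim h^2e^{2\mu ht},\tag{5}$$
where $\gamma=1$. The proof follows the method of [FGJS, HZw]. It uses modulation, the spectrum of the linearized operator from [B], two commutator estimates, and a term-by-term differentiation of a Lyapunov functional.

Holmer and Zhang [HZ, Theorem 1.1] strengthen the conclusion to (4) with $(a,c)=(\tilde a_\gamma,\tilde c_\gamma)$, again with $\gamma=1$. They add to Zhang's argument a local virial estimate adapted from Kenig and Martel [KM]. I know of no other proofs.

### A necessary correction

The choice $\gamma=1$, made in the arXiv versions of both papers, cannot be right for all the admitted data. Take $W=0$ and $u=Q_{c_0t,c_0}$ with $c_0=1+\varepsilon h^{3/2}$, where $\varepsilon>0$ is small and fixed. At $t=1/h$, (4) forces $a=c_0t+O(h^{3/2})$. Since $\bar a_1=t$, we get $|a-\bar a_1|\sim\varepsilon h^{1/2}$, which contradicts (5).

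The reason is that the comparison lemma [Z, Lemma 9.1] assumes equal initial values, while the modulated scale starts at $1+O(h^{3/2})$. The reference trajectory must start at the scale of the data. Holmer and Malik [HM] make the same point for gray solitons. We use the scale
$$c_0=\frac{\|u_0\|^2}{8\pi}=1+O(h^{3/2}).$$

### The result

Throughout, $q=Q_{a,c}$ and $y=x-a$. We define $(a,c)$ in advance as the solution of
$$\dot a=c-\frac1{8\pi c}\int(V-yV')\,q^2\,dx,\qquad \dot c=\frac1{8\pi}\int V'q^2\,dx,\qquad (a,c)(0)=(0,c_0).\tag{6}$$
This is the Hamiltonian flow restricted to the soliton family, which appears as a heuristic in [Z, §3].

**Theorem.** *There are $\kappa\ge1$, $\mu>0$ and $h_0>0$, depending only on $W$, with the following property. Let $0<h\le h_0$ and $T\le T_0$. Let $u\in C([0,T];H^1)$ solve (1), with $\|u_0-Q\|_{H^{1/2}}\le h^{3/2}$. Then on $[0,T]$:*

*(i) The solution $(a,c)$ of (6) satisfies (4).*

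*(ii) For every $\gamma$ with $|\gamma-1|\le h$,*
$$h|a-\bar a_\gamma|+|c-\bar c_\gamma|\le\kappa\big(h^2+|\gamma-c_0|\big)e^{\mu ht}.$$

*(iii) Estimate (4) also holds with $(\tilde a_{c_0},\tilde c_{c_0})$ in place of $(a,c)$.*

With $\gamma=c_0$, parts (i) and (ii) give Zhang's estimates (4) and (5) for all the admitted data, with $e^{\mu ht}$ in place of $e^{2\mu ht}$. Part (iii) is the Holmer–Zhang theorem with the same correction.

The theorem also covers the uncorrected statement as far as it is true. By (ii) and (10) below, the pair $(a,\bar c_1)$ satisfies (4), with a larger $\kappa$, for all the admitted data. With $\gamma=1$, this pair trivially satisfies the second bound in (5). It satisfies the first whenever $|c_0-1|\lesssim h^2$. Section 6 shows that this last condition is necessary, for every $W$.

As in [Z, HZ], the Cauchy problem is not at issue here; see [J] for the local theory. The proof applies to any $C_tH^1$ solution and uses no well-posedness result.

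### What is new

The proof applies Gronwall's inequality to three scalar quantities. The simplifications are these.

- An exact sum-of-squares identity (Lemma 1) reduces coercivity to one integration by parts (Lemma 2). This replaces the spectral and variational analysis.
- The potential acts linearly on the function being squared (Lemma 3). This replaces the remainder equation, the Lyapunov computation and both commutator estimates.
- The trajectory is prescribed by (6), so there is no implicit function theorem and no modulation system. Tracking the exact mass (Lemma 4) gains the factor of $h$ for which [HZ] uses the virial estimate.

The nonnegativity of the functional in Lemma 1 is the known variational property of the soliton. Identifying extremals through Cauchy's equation in Fourier space is an idea used by Foschi [F] and, on the Hardy space, by Pocovnicu [P] and Gérard–Lenzmann [GL]. Here we estimate the defect in that equation and follow it in time. The test functions $q$ and $yq$ are those of [Z]. Using an exact balance law to control a soliton parameter is a standard device; see, for example, [FGJS, HM].

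## 2. The soliton and the trajectory

With $\hat u(\xi)=\int e^{-ix\xi}u\,dx$, we have
$$\hat q=4\pi f_0,\qquad f_0(\xi)=e^{-ia\xi-|\xi|/c},\qquad \|q\|^2=8\pi c,\qquad \|yq\|^2=8\pi/c.\tag{7}$$
The identity $f_0*f_0=(|\xi|+c)f_0$ is the profile equation
$$Dq+cq=\tfrac12q^2.\tag{8}$$
Differentiating it in $c$ and using $c\,\partial_cq=(yq)_x$ gives
$$(D+c-q)(yq)_x=-cq.\tag{9}$$
For $c,c'\in[\frac14,4]$, (7) also gives
$$\|Q_{a,c}-Q_{a',c'}\|_{H^{1/2}}\lesssim|a-a'|+|c-c'|.\tag{10}$$

We first compare the three systems of ODEs. The function $\rho=Q^2/8\pi$ is an even probability density with $\int z^2\rho\,dz=1$. Put $A=ha$ and $\theta=hz/c$. The substitution $z=cy$ turns (6) into
$$\dot a=c-\int\big[W(A+\theta)-\theta W'(A+\theta)\big]\rho(z)\,dz,\qquad \dot c=hc\int W'(A+\theta)\rho(z)\,dz.$$
Only the even parts in $\theta$ of the factors multiplying $\rho$ contribute. By Taylor's formula these are
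$$W(A)-\tfrac12\theta^2W''(A)\quad\text{and}\quad W'(A)+\tfrac12\theta^2W'''(A),$$
up to errors $O(\min(\theta^2,\theta^4))$. Since $\rho\lesssim z^{-4}$, the errors integrate to $O(h^3)$ when $c\in[\frac14,4]$.

So in the variables $(A,c)$ and $s=ht$, on the strip $\frac14\le c\le4$, the vector field of (6) differs from that of (3) by $O(h^3)$ and from that of (2) by $O(h^2)$. The fields of (2) and (3) have a Lipschitz constant $L\ge1$ on this strip that is independent of $h$. For $\mu\ge L$, Gronwall's inequality gives
$$\begin{aligned}h|a-\bar a_\gamma|+|c-\bar c_\gamma|&\lesssim(h^2+|\gamma-c_0|)e^{\mu ht},\\ h|a-\tilde a_{c_0}|+|c-\tilde c_{c_0}|&\lesssim h^3e^{\mu ht},\end{aligned}\tag{11}$$
as long as the trajectories stay in the strip. For $t\le T_0$ and $|\gamma-1|\le h$, these bounds keep $c$, $\bar c_\gamma$ and $\tilde c_{c_0}$ within $O(h^{3/4})$ of $\bar c_1\in[\frac12,2]$. Hence, for small $h$, no trajectory leaves the strip, and (11) holds on $[0,T_0]$.

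This proves (ii). By (10) and (11), part (iii) follows from (i) after enlarging $\kappa$.

It remains to prove (i). Put $\eta=u-q$. In Lemmas 2–4 we assume
$$\tfrac14\le c\le4,\qquad \|\eta\|<h\le1.\tag{12}$$

## 3. The defect in Cauchy's equation

For real $u\in H^1$, define
$$M(u)=\tfrac12\|u\|^2,\qquad E_0(u)=\tfrac12\langle Du,u\rangle-\tfrac16\int u^3,\qquad \Phi=E_0+\frac{M^2}{8\pi}.$$
Put $f=\hat u/4\pi$ and
$$R(\xi,\zeta)=f(\xi+\zeta)-f(\xi)f(\zeta),\qquad r=\|R\|_{L^2(\mathbb R_+^2)}.$$
The function $R$ is defined on all of $\mathbb R^2$. The norm $r$, and every double integral below, is taken over the quadrant $\mathbb R_+^2=\{\xi,\zeta>0\}$.

**Lemma 1.** $\Phi(u)=8\pi r^2$.

*Proof.* Write $u=u_++\overline{u_+}$, where $\widehat{u_+}=1_{\xi>0}\,\hat u$. Then $\int u_+^3=0$, and Plancherel's theorem gives
$$\tfrac12\langle Du,u\rangle=8\pi\int_0^\infty\xi|f|^2\,d\xi=8\pi\iint|f(\xi+\zeta)|^2,$$
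$$\tfrac16\int u^3=\operatorname{Re}\int u_+^2\,\overline{u_+}=16\pi\operatorname{Re}\iint f(\xi)f(\zeta)\overline{f(\xi+\zeta)},$$
$$\frac{M^2}{8\pi}=8\pi\Big(\int_0^\infty|f|^2\,d\xi\Big)^2=8\pi\iint|f(\xi)f(\zeta)|^2.$$
Subtract the second line from the sum of the other two. ∎

Write $f=f_0+g$, where $g=\hat\eta/4\pi$. Then
$$R(\xi,\zeta)=\big[f_0(\xi+\zeta)-f_0(\xi)f_0(\zeta)\big]+g(\xi+\zeta)-f_0(\xi)g(\zeta)-g(\xi)f(\zeta).\tag{13}$$
The bracket vanishes on the quadrant. By (12), $\|f_0\|+\|f\|\lesssim1$.

**Lemma 2.** $\;r\lesssim\|\eta\|_{H^{1/2}}\lesssim r+|\langle\eta,q\rangle|+|\langle\eta,yq\rangle|$.

*Proof.* Translation does not change $|R|$, so we may take $a=0$. Let $\|\cdot\|_+$ be the norm of $L^2(0,\infty)$. Since $|g|$ is even, $\|\eta\|_{H^{1/2}}$ is comparable to $\|g\|_++\|\xi^{1/2}g\|_+$. The norm of $g(\xi+\zeta)$ on the quadrant is $\|\xi^{1/2}g\|_+$, so (13) gives
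$$\big|\,r-\|\xi^{1/2}g\|_+\big|\lesssim\|g\|_+.$$
This proves the first inequality and reduces the second to a bound on $\|g\|_+$.

Let
$$G(\zeta)=\int_0^\infty e^{-\xi/c}g(\xi+\zeta)\,d\xi.$$
Integrating (13) against $e^{-\xi/c}$ gives, for $\zeta>0$,
$$\int_0^\infty e^{-\xi/c}R(\xi,\zeta)\,d\xi=G(\zeta)-\tfrac c2g(\zeta)-G(0)f(\zeta).$$
By Cauchy–Schwarz, $\|g-\frac2cG\|_+\lesssim r+|G(0)|$.

We have $G\in L^2$ and $g=G/c-G'$, so $G\in H^1$. Since $2\operatorname{Re}\int_0^\infty G'\bar G=-|G(0)|^2$,
$$\|g\|_+^2=\|G/c-G'\|_+^2=\|G/c+G'\|_+^2+\tfrac2c|G(0)|^2=\|g-\tfrac2cG\|_+^2+\tfrac2c|G(0)|^2.$$
Therefore $\|g\|_+\lesssim r+|G(0)|$. Finally, $\widehat{yq}=-ic^{-1}\operatorname{sgn}(\xi)\,\hat q$, so Plancherel's theorem gives
$$16\pi G(0)=\langle\eta,q\rangle-ic\langle\eta,yq\rangle.\qquad∎$$

## 4. Three differential inequalities

A solution $u\in C_tH^1$ of (1) lies in $C^1_tH^{-1}$. We may therefore differentiate $\int u^2$ and $\int Vu^2$ in time. In particular,
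$$\frac d{dt}M(u)=\langle u,(Vu)_x\rangle=\tfrac12\int V'u^2.\tag{14}$$

The energy $E=E_0+\frac12\int Vu^2$ is conserved. To check this at $H^1$ regularity, let $P_n$ be the projection onto frequencies $|\xi|\le n$, and put $F(u)=Vu-\frac12u^2$. Since $\partial_xP_n$ is skew,
$$\frac d{dt}E(P_nu)=\big\langle F(P_nu)-F(u),\,\partial_xP_n(Du+F(u))\big\rangle.$$
This tends to zero uniformly in $t$, because $F(P_nu)\to F(u)$ in $C_tH^1$.

It follows that $\frac d{dt}E_0(u)=-\langle Vu,u_t\rangle=\langle Du-\frac12u^2,(Vu)_x\rangle$. Together with (14), this gives
$$\frac d{dt}\Phi(u)=\langle\Phi'(u),(Vu)_x\rangle,\qquad \Phi'(u)=Du-\tfrac12u^2+\frac{M(u)}{4\pi}u.\tag{15}$$

**Lemma 3.** $\;\big|\frac d{dt}r^2\big|\lesssim h\,r\,\big(r+\|\eta\|+h^{3/2}\big)$.

*Proof.* By Lemma 1 and (15), it suffices to bound $\langle\Phi'(u),(Vu)_x\rangle$ at a fixed time. This quantity and the claimed bound are both continuous in $u\in H^1$, so we may assume that $u$ is a Schwartz function.

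On the Fourier side, the map $w\mapsto(Vw)_x$ is
$$B\phi(\xi)=\frac{i\xi}{2\pi}\int\hat V(k)\phi(\xi-k)\,dk.$$
When $u$ is varied in the direction $(Vu)_x$, the first variation of $R$ is
$$(Bf)(\xi+\zeta)-(Bf)(\xi)f(\zeta)-f(\xi)(Bf)(\zeta)=B_\xi R+B_\zeta R.$$
Here the subscript names the variable in which $B$ acts, and the equality holds because $i(\xi+\zeta)=i\xi+i\zeta$. By Lemma 1 and the symmetry of $R$,
$$\langle\Phi'(u),(Vu)_x\rangle=32\pi\operatorname{Re}\iint(B_\xi R_++B_\xi R_-)\,\overline{R_+},\qquad R_\pm=1_{\pm\xi>0}\,R.\tag{16}$$

For complex $w\in H^1$ we have $\operatorname{Re}\int(Vw)_x\bar w=\frac12\int V'|w|^2$. Apply this with $\hat w=R_+(\cdot,\zeta)$ and integrate over $\zeta>0$. The contribution of $B_\xi R_+$ to (16) is then $O(hr^2)$.

The remaining term is
$$B_\xi R_-(\xi,\zeta)=\frac{i\xi}{2\pi}\int_0^\infty\hat V(\xi+\tau)R(-\tau,\zeta)\,d\tau.$$
Since $\hat V(k)=h^{-1}\hat W(k/h)$ and $\hat W$ is a Schwartz function,
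$$\|\xi\hat V(\xi+\tau)\|_{L^2(\xi>0)}\lesssim h^{1/2}(1+\tau/h)^{-3}.$$
At the point $(-\tau,\zeta)$ with $\tau,\zeta>0$, the bracket in (13) has modulus
$$e^{-|\zeta-\tau|/c}\big(1-e^{-2\min(\tau,\zeta)/c}\big)\le\frac{2\tau}c\,e^{-|\zeta-\tau|/c}.$$
Hence (13) gives $\|R(-\tau,\cdot)\|_+\lesssim\tau+\|\eta\|+|g(-\tau)|$. By the Minkowski and Cauchy–Schwarz inequalities,
$$\|B_\xi R_-\|_{L^2(\mathbb R_+^2)}\lesssim h^{1/2}\int_0^\infty\frac{\tau+\|\eta\|+|g(-\tau)|}{(1+\tau/h)^3}\,d\tau\lesssim h^{5/2}+h\|\eta\|.$$
Its contribution to (16) is therefore $O\big(r(h^{5/2}+h\|\eta\|)\big)$. ∎

The other two quantities measure the errors in mass and in position:
$$m=M(u)-M(q)=\langle\eta,q\rangle+\tfrac12\|\eta\|^2,\qquad p=\langle u,yq\rangle=\langle\eta,yq\rangle.$$
The two equations in (6) cancel exactly the terms of $\dot m$ and $\dot p$ that do not contain $\eta$.

**Lemma 4.** $\;|\dot m|\lesssim h|m|+h^2\|\eta\|\;$ *and* $\;|\dot p|\lesssim|m|+h\|\eta\|$.

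*Proof.* Since $M(q)=4\pi c$, equations (14) and (6) give
$$\dot m=\tfrac12\int V'(u^2-q^2)=V'(a)\,m+\int\big(V'(x)-V'(a)\big)\big(q\eta+\tfrac12\eta^2\big)\,dx.$$
We have $|V'(x)-V'(a)|\lesssim\min(h^2|y|,h)$ and $\|yq\|\lesssim1$. Thus $|\dot m|\lesssim h|m|+h^2\|\eta\|+h\|\eta\|^2$, and the first bound follows from $\|\eta\|<h$.

Let $\psi=yq$. This is a function of $c(x-a)$ alone, so $\psi_t=(-\dot a+\dot c\,y/c)\psi_x$. By (1),
$$\dot p=-\big\langle Du+cu-\tfrac12u^2,\psi_x\big\rangle-\langle bu,\psi_x\rangle,\qquad b=V+\dot a-c-\frac{\dot c}c\,y.$$
By (8), $Du+cu-\frac12u^2=(D+c-q)\eta-\frac12\eta^2$. So by (9), the first term of $\dot p$ equals
$$c\langle\eta,q\rangle+\tfrac12\langle\eta^2,\psi_x\rangle=cm+O(\|\eta\|^2).$$

In the second term write $u=q+\eta$. Integration by parts and (6) give
$$\langle bq,\psi_x\rangle=\tfrac12\int(b-yb_x)q^2=\tfrac12\int(V-yV'+\dot a-c)\,q^2=0.$$
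By Section 2, $\dot a=c-V(a)+O(h^2)$ and $\dot c=O(h)$, so $|b|\lesssim h(1+|y|)$. Since $|\psi_x|\lesssim(1+|y|)^{-2}$, we get $|\langle b\eta,\psi_x\rangle|\lesssim h\|\eta\|$. Using $\|\eta\|<h$ once more gives the second bound. ∎

## 5. Proof of part (i)

Define $N>0$ by
$$N^2=r^2+p^2+h^{-2}m^2+h^3.$$
By the choice of $c_0$, we have $m(0)=0$. By (10), $\|\eta(0)\|_{H^{1/2}}\lesssim h^{3/2}$. Hence $N(0)\lesssim h^{3/2}$ by Lemma 2, and $\|\eta(0)\|<h$ for small $h$.

Section 2 shows that $c\in[\frac14,4]$ on $[0,T_0]$. So as long as $\|\eta\|<h$, Lemma 2 gives
$$\|\eta\|_{H^{1/2}}\lesssim r+|p|+|m|+h\|\eta\|.$$
For small $h$ the last term is absorbed, and $\|\eta\|_{H^{1/2}}\lesssim N$. Lemmas 3 and 4 then give
$$\Big|\frac d{dt}r^2\Big|\lesssim hN^2,\qquad |\dot p|+h^{-1}|\dot m|\lesssim hN.$$
Thus $\frac d{dt}N^2\le2\mu_1hN^2$, where $\mu_1$ depends only on $W$. Take $\mu=\max(\mu_1,L)$. Gronwall's inequality yields
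$$\|\eta(t)\|_{H^{1/2}}\le\kappa h^{3/2}e^{\mu ht},$$
with $\kappa$ depending only on $W$.

For $t\le T_0$ the right side is at most $\kappa h^{5/4}$, which is less than $h/2$ once $h_0$ is small. By continuity, $\|\eta\|$ never reaches $h$ on $[0,T]$. This proves (i) and completes the proof of the theorem. ∎

## 6. The correction is necessary for every potential

This section is not needed for the theorem. It shows that the first bound in (5) with $\gamma=1$ requires $|c_0-1|\lesssim h^2$, however the trajectory in (4) is chosen.

**Proposition.** *There is $s_1>0$, depending only on $W$, with the following property. Fix $K>0$, let $h$ be small, and let $u$ be as in the theorem with $T=s_1/h$. If $a'\in\mathbb R$ and $c'>0$ satisfy $\|u(T)-Q_{a',c'}\|\le Kh^{3/2}$, then*
$$|a'-\bar a_1(T)|\ge\frac{s_1|c_0-1|}{2h}-O(h).$$

*Proof.* Put $\delta=c_0-1$. Regard $\alpha=h(\bar a_{c_0}-\bar a_1)$ and $\beta=\bar c_{c_0}-\bar c_1$ as functions of $s=ht\le\min(1,S_0)$. By (2) and Gronwall's inequality, $\alpha$, $\beta$ and their derivatives are $O(|\delta|)$. Hence $\alpha=O(s|\delta|)$ and $\beta=\delta+O(s|\delta|)$, so
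$$\alpha'=\beta+O(|\alpha|)=\delta\,(1+O(s)).$$
For a small fixed $s_1$ we therefore have $|\alpha(s_1)|\ge s_1|\delta|/2$. For small $h$, $T=s_1/h\le T_0$.

Now let $(a,c)$ be the value at time $T$ of the solution of (6). Multiply the Fourier transform of $Q_{a,c}-Q_{a',c'}$ by $e^{ia'\xi}$ and keep the imaginary part. By (7),
$$\|Q_{a,c}-Q_{a',c'}\|^2\ge8\pi\int e^{-2|\xi|/c}\sin^2\big((a-a')\xi\big)\,d\xi\gtrsim\min(1,|a-a'|^2).$$
Part (i) then gives $|a-a'|\lesssim(K+1)h^{3/2}$, which is $O(h)$ for small $h$. Part (ii) gives $|a-\bar a_{c_0}(T)|\lesssim h$. Combining these with the lower bound on $|\alpha(s_1)|$ proves the claim. ∎

## References

[B] D. P. Bennett, R. W. Brown, S. E. Stansfield, J. D. Stroughair and J. L. Bona, *The stability of internal solitary waves*, Math. Proc. Cambridge Philos. Soc. 94 (1983).

[F] D. Foschi, *Maximizers for the Strichartz inequality*, J. Eur. Math. Soc. 9 (2007).

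[FGJS] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, *Solitary wave dynamics in an external potential*, Comm. Math. Phys. 250 (2004).

[GL] P. Gérard and E. Lenzmann, *The Calogero–Moser derivative nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 77 (2024).

[HM] J. Holmer and N. Malik, *Effective dynamics of gray solitons in a slowly varying momentum field*, arXiv:2611.40193.

[HZ] J. Holmer and K. Z. Zhang, *Benjamin–Ono soliton dynamics in a slowly varying potential revisited*, arXiv:2106.02971.

[HZw] J. Holmer and M. Zworski, *Soliton interaction with slowly varying potentials*, Int. Math. Res. Not. (2008).

[J] N. Jöckel, *Local well-posedness of the Benjamin–Ono equation for a class of bounded initial data*, arXiv:2402.01464.

[KM] C. E. Kenig and Y. Martel, *Asymptotic stability of solitons for the Benjamin–Ono equation*, Rev. Mat. Iberoam. 25 (2009); arXiv:0803.3683.

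[P] O. Pocovnicu, *Traveling waves for the cubic Szegő equation on the real line*, Anal. PDE 4 (2011); arXiv:1001.4037.

[Z] K. Z. Zhang, *Benjamin–Ono soliton dynamics in a slowly varying potential*, arXiv:1905.02348.
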